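\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm,hyperref}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\lag}{\langle}
\newcommand{\rag}{\rangle}
\newcommand{\la}{\lambda}
\newcommand{\bp}{\boldsymbol{\psi}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bH}{\boldsymbol{H}^3_{(0)}}
\newcommand{\bO}{\boldsymbol{\Omega}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cond}[1]{$\mathrm{(C_{#1})}$}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{mth}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

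\title{A short proof of simultaneous global exact controllability for \textsc{1d} bilinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Morancey and Nersesyan proved that any finite number of bilinear Schr\"odinger equations on an interval are globally exactly controllable by one control, for every potential and a generic dipole moment. We give a short, self-contained proof of their theorem, valid in $H^3$ instead of $H^4$. Every orthonormal state lies on a trajectory with constant control along which the linearized system is controllable in finite time. Local controllability therefore holds everywhere, and connectedness gives the global result. The proof needs no approximate controllability, no return method and no moment problem.
\end{abstract}

\tableofcontents

\section{Introduction}

Consider $N$ non-interacting quantum particles in the interval $(0,1)$, all driven by the same field. Their wave functions solve
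\begin{equation}\label{syst}
\left\{
\begin{aligned}
& i\partial_t\psi^j=\big(-\partial^2_{xx}+V(x)\big)\psi^j-u(t)\mu(x)\psi^j, &(t,x)&\in(0,T)\times(0,1),\\
& \psi^j(t,0)=\psi^j(t,1)=0, &j&\in\{1,\dots,N\},\\
& \psi^j(0,x)=\psi_0^j(x).
\end{aligned}
\right.
\end{equation}
The potential $V$, the dipole moment $\mu$ and the control $u$ are real-valued, and the state is $\bp=(\psi^1,\dots,\psi^N)$. Let $A_V:=-\partial^2_{xx}+V$, with domain $H^2\cap H^1_0((0,1),\C)$, and set
$$
H^3_{(0)}:=\big\{f\in H^3((0,1),\C)\,;\ f=f''=0\text{ at }x=0,1\big\},\qquad \bH:=(H^3_{(0)})^N.
$$
Two states $\bp_0,\bp_f$ are called unitarily equivalent if some unitary operator $\UU$ of $L^2$ maps $\psi_0^j$ to $\psi_f^j$ for every $j$. This is necessary for steering $\bp_0$ to $\bp_f$, because the propagator is unitary. We prove that it is generically sufficient.

\begin{mth}
Let $V\in H^1((0,1),\R)$. There is a residual set $\QQ_V\subset H^4((0,1),\R)$, whose complement is a countable union of closed hyperplanes, with the following property. If $\mu\in\QQ_V$, $N\in\N^*$, and $\bp_0,\bp_f\in\bH$ are unitarily equivalent, then the solution of \eqref{syst} satisfies
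$$
\bp(T)=\bp_f
$$
for some $T>0$ and some $u\in L^2((0,T),\R)$.
\end{mth}

This contains the main theorem of Morancey and Nersesyan \cite{MN}, in which $V\in H^4$ and the wave functions are unit vectors belonging to $H^4_{(V)}:=\mathcal D(A_V^2)\subset H^3_{(0)}$.

\smallskip

For one equation, local exact controllability near an eigenstate goes back to Beauchard \cite{B05}. Beauchard and Laurent \cite{BL10} found a smoothing effect which allows one to prove it in $H^3_{(0)}$ by linearization. Nersesyan \cite{N10} obtained a global result by adding approximate controllability, proved with a Lyapunov function.

For several equations, the linearization at a vector of eigenstates is not controllable. Morancey \cite{M14} overcame this for $N=2,3$ with Coron's return method. The proof in \cite{MN} extends his construction to all $N$, corrects the phases by Kronecker's theorem, and reaches the region where the local result applies by a Lyapunov argument in $H^4$. For $V=0$, Duca \cite{D20} proved simultaneous controllability in $H^3_{(0)}$ up to phases, under explicit assumptions. His proof also joins a local theorem to an approximate one, as does the recent work \cite{N26} on a nonlinear equation on the circle.

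The works closest to our method both concern $N=1$. Nersesyan and Nersisyan \cite{NN} linearize along arbitrary free trajectories, use the recurrence of the free flow, and pass from controllability near every point to global controllability. We borrow this scheme. Their control time is infinite, the frequencies $\la_k-\la_m$ having no uniform gap. Beauchard and Laurent \cite{BL17} control the high frequencies near any free $H^3$ trajectory, and then invoke Nersesyan's result to get global controllability in $H^3$. The first step of Section~\ref{S:lin} is a linear version of their high frequency theorem for $N$ equations.

\smallskip

The simplification comes from staying away from finite sums of eigenfunctions, on which the proof in \cite{MN} is centred. Under generic spectral conditions, the linearized system is controllable in finite time as soon as the span of the wave functions contains no non-zero sum of this kind (Proposition~\ref{P:lin}). Moreover, \emph{every} orthonormal state is put in that situation by adding a suitable constant to the control, since this changes the eigenfunctions (Lemma~\ref{L:shift}). One linearization then replaces both the return method and the Lyapunov argument. Apart from elementary functional analysis, we quote only the classical Sturm--Liouville facts (S1) and (S2) below.

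Several smaller ideas are also borrowed. Removing resonances by a constant shift of the control is done in \cite{MN,D20}, and Condition \cond5 is modelled on \cite{D20}. Selecting a transition by a resonant periodic control is standard, see \cite{C12}. Proving surjectivity through a closed and dense range is in the spirit of compactness--uniqueness arguments, and is used for a bilinear problem in \cite{DN}. For the passage from local to global controllability in finite dimension, see \cite{BCFS}.

\paragraph*{Structure of the article.}
Section~\ref{S:wp} reproves the smoothing estimate of \cite{BL10} in the form we need. Section~\ref{S:loc} establishes local controllability around a state that satisfies suitable conditions. In Section~\ref{S:glob}, we show that these conditions can be arranged at every state, and we conclude. The Appendix proves two elementary lemmas.

\subsection*{Notations}

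Throughout, $V\in H^1((0,1),\R)$ and $\mu\in H^3((0,1),\R)$. We write $\lag f,g\rag=\int_0^1f\overline g\dd x$, and $\|\cdot\|$ for the $L^2$ norm. Let $\la_{k,V}$, $k\in\N^*$, be the eigenvalues of $A_V$ in increasing order, and let $\varphi_{k,V}$ be the real orthonormal basis of eigenfunctions with $\varphi_{k,V}'(0)>0$. We usually drop the index $V$, and we set $\mu_{km}:=\lag\mu\varphi_k,\varphi_m\rag=\mu_{mk}$. The following facts are classical, see \cite[Chapter~2]{PT} and \cite[Chapter~VII]{K}.
\begin{description}
\item[(S1)] The eigenvalues are simple, $\la_k=\pi^2k^2+O(1)$, and $\varphi_k'(x)=\sqrt2\,\pi k\cos(k\pi x)+O(1)$ uniformly in $x\in[0,1]$.
\item[(S2)] The maps $c\mapsto\la_{k,V+c\mu}\in\R$ and $c\mapsto\varphi_{k,V+c\mu}\in H^2$ are real-analytic on $\R$. The derivative of the first one at $c=0$ is $\mu_{kk}$.
\end{description}
A function $f\in\mathcal D(A)$ belongs to $H^3_{(0)}$ if and only if $Af$ belongs to the form domain $H^1_0$ of $A$. Hence, whatever $V$ is, $H^3_{(0)}$ is the space on which
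$$
\|f\|_3:=\Big(\sum_{k\ge1}k^6|\lag f,\varphi_k\rag|^2\Big)^{1/2}
$$
is finite. This norm is equivalent to that of $H^3$, and it is preserved by $e^{-itA}$.

Bold letters denote $N$-tuples of functions, on which operators act componentwise. The coefficients of $\bz\in\bH$ are the column vectors
$$
z_k:=\big(\lag z^j,\varphi_k\rag\big)_{1\le j\le N}\in\C^N,\qquad\text{and}\qquad\|\bz\|_3^2:=\sum_{k\ge1}k^6|z_k|^2.
$$
A star denotes the adjoint, so the Gram matrix $(\lag z^j,z^l\rag)_{j,l}$ equals $\sum_kz_kz_k^*$. The set of orthonormal states is
$$
\bO:=\Big\{\bz\in\bH\,;\ \sum_kz_kz_k^*=I_N\Big\}.
$$
At $\bz\in\bO$, the differential of the Gram matrix maps $S\bz/2$ to $S$ for each Hermitian matrix $S$. It is thus onto the Hermitian matrices, and $\bO$ is a smooth submanifold of the real Hilbert space $\bH$, with tangent space
$$
\TT_{\bz}=\Big\{\by\in\bH\,;\ \sum_ky_kz_k^*\text{ is skew-Hermitian}\Big\}.
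$$

\section{Well-posedness}\label{S:wp}

Multiplication by $\mu$ is bounded and self-adjoint in $L^2$. So, for $u\in L^2((0,T),\R)$, the Duhamel formula
\begin{equation}\label{duh}
\psi(t)=e^{-itA}\psi_0+(K_u\psi)(t),\qquad (K_uf)(t):=i\int_0^tu(s)e^{-i(t-s)A}\mu f(s)\dd s,
\end{equation}
has a unique solution in $C([0,T],L^2)$, and $\psi_0\mapsto\psi(t)$ is unitary. The corresponding solution of \eqref{syst} is denoted by $\bp(t,\bp_0,u)$. We write $\bz\leadsto\by$ if $\bp(T,\bz,u)=\by$ for some $T>0$ and $u\in L^2((0,T),\R)$. This relation has three immediate properties.

\smallskip
\noindent{\bf Transitivity.} Controls can be concatenated.

\noindent{\bf Time reversibility.} If $\bz\leadsto\by$, then $\overline\by\leadsto\overline\bz$. Indeed, $\overline\bp(T-\cdot)$ is a solution with control $u(T-\cdot)$.

\noindent{\bf Shift invariance.} The relation is unchanged if $V$ is replaced by $V+c\mu$ with $c\in\R$. Indeed, this amounts to replacing $u$ by $u+c$.

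\smallskip
The theory in $H^3_{(0)}$ rests on two lemmas. The first is proved in Section~\ref{A:exp}.

\begin{lemma}\label{L:exp}
We have
\begin{equation}\label{HS}
\sum_{k\ne m}\frac1{|\la_k-\la_m|^2}+\sum_{k,m}\frac1{(1+|\la_k+\la_m|)^2}<\infty.
\end{equation}
Moreover, there is $C>0$ such that, for all $T>0$, $a\in\ell^2$ and $w\in L^2((0,T),\C)$,
\begin{equation}\label{bessel}
\Big\|\sum_ka_ke^{-i\la_kt}\Big\|_{L^2(0,T)}^2\le(T+C)\|a\|_{\ell^2}^2,\qquad
\sum_k\Big|\int_0^Tw\,e^{i\la_kt}\dd t\Big|^2\le(T+C)\|w\|_{L^2(0,T)}^2.
\end{equation}
\end{lemma}

\begin{lemma}\label{L:bdry}
For $f\in H^3_{(0)}$, we have $k^3\lag\mu f,\varphi_k\rag=b_k(f)+r_k(f)$, where
$$
b_k(f):=\frac{2\sqrt2}{\pi^3}\Big((-1)^k\mu'(1)f'(1)-\mu'(0)f'(0)\Big)\qquad\text{and}\qquad\sum_k|r_k(f)|^2\le C\|f\|_3^2.
$$
In particular, the linear form $b_k$ depends only on the parity of $k$.
\end{lemma}

\begin{proof}
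Since $\mu f\in H^3\cap H_0^1$, the function $h:=A(\mu f)$ satisfies $\|h\|_{H^1}\le C\|f\|_3$. At $x=0,1$ it equals $-2\mu'f'$. An integration by parts and (S1) give
\begin{align*}
\la_k^2\lag\mu f,\varphi_k\rag=\lag h,A\varphi_k\rag
&=2\big[\mu'f'\varphi_k'\big]_0^1+\lag h',\varphi_k'\rag+\lag Vh,\varphi_k\rag\\
&=\pi^4k\,b_k(f)+\sqrt2\,\pi k\,\lag h',\cos(k\pi\cdot)\rag+O(\|f\|_3).
\end{align*}
As $\la_k^2=\pi^4k^4(1+O(k^{-2}))$, we get $|r_k(f)|\le C|\lag h',\cos(k\pi\cdot)\rag|+C\|f\|_3/k$ for large $k$. This bound is trivial for the finitely many other $k$, and Bessel's inequality concludes.
\end{proof}

\begin{proposition}\label{P:wp}
Let $\bz\in\bH$ and $T>0$. For every $u\in L^2((0,T),\R)$, the solution $\bp(\cdot,\bz,u)$ belongs to $C([0,T],\bH)$. The map
$$
\Theta_T:L^2((0,T),\R)\to\bH,\qquad\Theta_T(u):=e^{iTA}\bp(T,\bz,u),
$$
is $C^1$ near $0$, satisfies $\Theta_T(0)=\bz$, and its differential at $0$ is
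\begin{equation}\label{LT}
L_Tv:=i\int_0^Tv(t)\,e^{itA}\mu\,e^{-itA}\bz\dd t.
\end{equation}
Finally, $\|L_Tv\|_3\le C\sqrt{1+T}\,\|v\|_{L^2(0,T)}$, where $C$ does not depend on $T$.
\end{proposition}

\begin{proof}
Let $f\in Y:=C([0,T],H^3_{(0)})$. By Lemma~\ref{L:bdry},
$$
k^3\lag e^{itA}(K_uf)(t),\varphi_k\rag=i\int_0^tu(s)e^{i\la_ks}b_k(f(s))\dd s+i\int_0^tu(s)e^{i\la_ks}r_k(f(s))\dd s.
$$
We estimate the first term in $\ell^2$ by \eqref{bessel}, treating even and odd $k$ separately. The second has $\ell^2$ norm at most $C\|u\|_{L^1}\|f\|_Y$. Hence
$$
\|(K_uf)(t)\|_3\le C\sqrt{1+T}\,\|u\|_{L^2(0,T)}\|f\|_Y .
$$
The same bound for $u\mathbf 1_{(t,t')}$ shows that $t\mapsto e^{itA}(K_uf)(t)$ is continuous in $H^3_{(0)}$. So $u\mapsto K_u$ is a bounded linear map from $L^2$ to $\mathcal L(Y)$. For small $u$, the solution of \eqref{duh} with $\psi_0=z^j$ is therefore $(I-K_u)^{-1}(e^{-i\cdot A}z^j)\in Y$, and the Neumann series gives the assertions on $\Theta_T$ and $L_T$. For a general $u$, split $(0,T)$ into finitely many intervals on which $u$ is small in $L^2$.
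\end{proof}

\section{Local exact controllability}\label{S:loc}

\subsection{Local exact controllability away from finite sums of eigenfunctions}

In this section we fix $\bz\in\bO$ and work under the following conditions.
\begin{description}
\item[\cond1] $\mu_{km}\ne0$ for all $k\ne m$.
\item[\cond2] $\mu'(1)\varphi_n'(1)\pm\mu'(0)\varphi_n'(0)\ne0$ for both signs and all $n\in\N^*$.
\item[\cond3] $\la_k-\la_m\ne\la_p-\la_q$ whenever $k\ne m$ and $(k,m)\ne(p,q)$.
\item[\cond4] For every $M\in\N^*$, the functions $z^1,\dots,z^N,\varphi_1,\dots,\varphi_M$ are linearly independent.
\end{description}

\begin{theorem}\label{T:loc}
Under Conditions \cond1--\cond4, we have $\bz\leadsto\by$ for every $\by$ in a neighbourhood of $\bz$ in $\bO$.
\end{theorem}

By unitarity, $\Theta_T$ takes its values in $\bO$, so $L_T$ takes its values in $\TT_{\bz}$. The theorem follows from the next proposition, proved in Section~\ref{S:lin}.

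\begin{proposition}\label{P:lin}
Under Conditions \cond1--\cond4, the map $L_T:L^2((0,T),\R)\to\TT_{\bz}$ is onto for all large $T$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{T:loc}]
Fix $T$ such that $L_T$ is onto. By the submersion theorem, there is $\delta>0$ such that the image of $\Theta_T$ contains every point of $\bO$ at distance less than $2\delta$ from $\bz$.

The sequence $(e^{-inA}\bz)_{n\in\N}$ is relatively compact in $\bH$, since the moduli of its coefficients do not depend on $n$. Thus it has two terms at distance less than $\delta$ whose indices differ by some $T^*>T$. By isometry, $\|e^{-iT^*A}\bz-\bz\|_3<\delta$.

Now let $\by\in\bO$ with $\|\by-\bz\|_3<\delta$. Then $\|e^{iT^*A}\by-\bz\|_3=\|\by-e^{-iT^*A}\bz\|_3<2\delta$, so $e^{iT^*A}\by=\Theta_T(u)$ for some $u$. Extending $u$ by zero on $(T,T^*)$, we obtain
$$
\bp(T^*,\bz,u)=e^{-iT^*A}\Theta_T(u)=\by,
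$$
as required.
\end{proof}

\subsection{Controllability of the linearized system}\label{S:lin}

We show that the range $X_T$ of $L_T$ is closed and of finite codimension, so that it stops growing with $T$. We may then identify it by letting $T\to\infty$. All function and sequence spaces are regarded as real Hilbert spaces.

\begin{proof}[Proof of Proposition~\ref{P:lin}]
\textit{First step: for large $T$, the space $X_T$ is closed and has finite codimension in $\bH$.}

In this step we identify $\bH$ with $\ell^2(\N^*,\C^N)$ by the isometry $\by\mapsto(-ik^3y_k)_k$. By \eqref{LT} and Lemma~\ref{L:bdry}, we have $L_T=B+R$, where
$$
(Bv)_k:=\int_0^Tv(t)e^{i\la_kt}g_k(t)\dd t,\qquad(Rv)_k:=\int_0^Tv(t)e^{i\la_kt}r_k(e^{-itA}\bz)\dd t,
$$
and
\begin{equation}\label{gk}
g_k(t):=b_k(e^{-itA}\bz)=\sum_nb_k(\varphi_n)\,e^{-i\la_nt}z_n\in\C^N.
\end{equation}
The operator $R$ is Hilbert--Schmidt, because $\int_0^T\sum_k|r_k(e^{-itA}\bz)|^2\dd t\le CT\|\bz\|_3^2$.

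The function $g_k$ depends only on the parity of $k$. Since $b_k(\varphi_n)=O(n)$, the series \eqref{gk} converges absolutely, and the differentiated series has coefficients $O(n^3|z_n|)$, which are square summable. By \eqref{bessel}, $g_k\in H^1(0,T)$. Set $G_k:=\int_0^Tg_kg_k^*\dd t$. The $\la_n$ being distinct, dominated convergence yields
$$
\frac1T\,G_k\underset{T\to\infty}{\longrightarrow}\sum_nb_k(\varphi_n)^2\,z_nz_n^*.
$$
This limit is positive definite, since $b_k(\varphi_n)\ne0$ by \cond2 and $\sum_nz_nz_n^*=I_N$. So both matrices $G_1,G_2$ are invertible for large $T$. Fix such a $T$.

For a finitely supported sequence $d$, we have $B^*d=\operatorname{Re}\sum_me^{-i\la_mt}g_m^*d_m$, whence
$$
2(BB^*d)_k=G_kd_k+\sum_{m\ne k}\Big(\int_0^Te^{i(\la_k-\la_m)t}g_kg_m^*\dd t\Big)d_m+\sum_m\Big(\int_0^Te^{i(\la_k+\la_m)t}g_kg_m^{\top}\dd t\Big)\overline{d_m}.
$$
The first term defines an invertible operator on $\ell^2$. Only finitely many different functions $g_kg_m^*$ and $g_kg_m^\top$ occur, and they all lie in $H^1(0,T)$. Integrating by parts, we bound the two integrals by $C/|\la_k-\la_m|$ and $C/(1+|\la_k+\la_m|)$, respectively. By \eqref{HS}, both sums define Hilbert--Schmidt operators.

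Thus $L_TL_T^*$ is a compact perturbation of an invertible operator, and its range is closed and of finite codimension. The space $X_T$ contains this range, so it has the same two properties.

Extending controls by zero shows that $X_T\subset X_{T'}$ for $T<T'$. As a non-increasing integer, the codimension is eventually constant. Hence there is a closed subspace $X\subset\TT_{\bz}$ such that $X_T=X$ for all large $T$.

\medskip
\textit{Second step: for $k\ne m$ and $\zeta\in\C$, we have}
\begin{equation}\label{rot}
i\big(\zeta\,z_m\varphi_k+\overline\zeta\,z_k\varphi_m\big)\in X.
\end{equation}

Take $v_T(t):=\frac2T\operatorname{Re}\big(\zeta e^{-i(\la_k-\la_m)t}\big)$. Then $\|v_T\|_{L^2(0,T)}\le2|\zeta|/\sqrt T$, so by Proposition~\ref{P:wp} the vectors $L_Tv_T$ remain bounded in $\bH$ as $T\to\infty$. Their coefficients are
$$
(L_Tv_T)_p=i\sum_q\mu_{pq}\,z_q\int_0^Tv_T(t)e^{i(\la_p-\la_q)t}\dd t.
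$$
The integral is bounded by $2|\zeta|$. By \cond3, it tends to $\zeta$ if $(p,q)=(k,m)$, to $\overline\zeta$ if $(p,q)=(m,k)$, and to $0$ otherwise. Since $\sum_q|\mu_{pq}z_q|<\infty$, we can pass to the limit in the sum. Therefore $L_Tv_T$ converges weakly to $\mu_{km}$ times the vector in \eqref{rot}. The claim follows, because $X$ is weakly closed and $\mu_{km}\ne0$ by \cond1.

\medskip
\textit{Third step: $X=\TT_{\bz}$.}

As $X$ is closed, it suffices to show that every continuous real linear form $\ell$ on $\bH$ which vanishes on $X$ vanishes on $\TT_{\bz}$. Write $\ell(\by)=\operatorname{Re}\sum_k\xi_k^*y_k$ with $\xi_k\in\C^N$. The value of $\ell$ on the vector \eqref{rot} is $\operatorname{Re}\big(i\zeta(\xi_k^*z_m-z_k^*\xi_m)\big)$, and $\zeta$ is arbitrary. So
\begin{equation}\label{sym}
\xi_k^*z_m=z_k^*\xi_m\qquad\text{for all }k\ne m.
\end{equation}
For every $M$, the vectors $(z_k)_{k>M}$ span $\C^N$. Indeed, if $a^*z_k=0$ for all $k>M$, then $\sum_j\overline{a_j}z^j$ lies in the span of $\varphi_1,\dots,\varphi_M$, and $a=0$ by \cond4. We can thus choose three disjoint sets $J_1,J_2,J_3\subset\N^*$ such that each family $(z_k)_{k\in J_\nu}$ is a basis of $\C^N$.

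Define a matrix $S$ by $Sz_m=\xi_m$ for $m\in J_1$. Using \eqref{sym} with $m\in J_1$, we get $\xi_k=S^*z_k$ for all $k\notin J_1$. For $k\in J_2$ and $m\in J_3$, identity \eqref{sym} now reads $z_k^*Sz_m=z_k^*S^*z_m$, whence $S=S^*$. Consequently $\xi_k=Sz_k$ for every $k$, and
$$
\ell(\by)=\operatorname{Re}\operatorname{tr}\Big(S\sum_ky_kz_k^*\Big).
$$
This is zero for $\by\in\TT_{\bz}$, since the product of a Hermitian and a skew-Hermitian matrix has purely imaginary trace.
\end{proof}

\section{Global exact controllability}\label{S:glob}

\subsection{Global exact controllability under explicit hypotheses}

We keep \cond1 and \cond2, and replace \cond3 and \cond4 by two conditions that involve neither the state nor $N$.
\begin{description}
\item[\cond5] If $k\ne m$, $(k,m)\ne(p,q)$ and $\la_k-\la_m=\la_p-\la_q$, then $\mu_{kk}-\mu_{mm}\ne\mu_{pp}-\mu_{qq}$.
\item[\cond6] There is no non-empty open interval on which $\mu$ is constant.
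\end{description}

\begin{theorem}\label{T:glob}
Suppose that $V$ and $\mu$ satisfy \cond1, \cond2, \cond5 and \cond6. Then $\bp_0\leadsto\bp_f$ for every $N\in\N^*$ and all unitarily equivalent $\bp_0,\bp_f\in\bH$.
\end{theorem}

The next lemma, proved at the end of this subsection, makes Theorem~\ref{T:loc} available at every point.

\begin{lemma}\label{L:shift}
Under the hypotheses of Theorem~\ref{T:glob}, for every $\bz\in\bO$ there is $c\in\R$ such that \cond1--\cond4 hold with $V+c\mu$ in place of $V$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T:glob}]
\textit{First step: orthonormal states.}
Let $\bz\in\bO$. By Lemma~\ref{L:shift}, Theorem~\ref{T:loc} and shift invariance, $\bz\leadsto\by$ for all $\by\in\bO$ close to $\bz$ in $H^3$. Applying this to $\overline\bz$ and reversing time, we also get $\by\leadsto\bz$ for all $\by\in\bO$ close to $\bz$. So ``$\bz\leadsto\by$ and $\by\leadsto\bz$'' is an equivalence relation on $\bO$ whose classes are open.

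The set $\bO$ is connected. Indeed, the components of two points of $\bO$ span a finite-dimensional subspace of $H^3_{(0)}$, whose unitary group is connected and acts transitively on its orthonormal $N$-tuples. Hence there is only one class.

\medskip
\textit{Second step: general states.}
Let $\bp_f=\UU\bp_0$, and let $(e^1,\dots,e^n)$ be an orthonormal basis of the span of the $\psi_0^j$. The functions $\UU e^1,\dots,\UU e^n$ are orthonormal, and they lie in $H^3_{(0)}$ as linear combinations of the $\psi_f^j$. The first step, for $n$ equations, gives a control whose propagator maps each $e^l$ to $\UU e^l$. By linearity, it maps $\bp_0$ to $\bp_f$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:shift}]
By (S2), Conditions \cond1--\cond4 for $V+c\mu$ ask that countably many real-analytic functions of $c\in\R$ do not vanish. In the case of \cond4, these are the Gram determinants $D_M(c)$ of the families
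$$
z^1,\dots,z^N,\varphi_{1,V+c\mu},\dots,\varphi_{M,V+c\mu}.
$$
A non-zero analytic function has at most countably many zeros. It is thus enough to check that none of these functions is identically zero. For \cond1 and \cond2, the value at $c=0$ is non-zero. For \cond3, either the value or the derivative at $c=0$ is non-zero, by \cond5 and (S2).

It remains to show that $D_M(c)\ne0$ for large $c$. Let $E$ be the span of $z^1,\dots,z^N$, and set
$$
\alpha:=\min\big\{\lag\mu f,f\rag\,;\ f\in E,\ \|f\|=1\big\}.
$$
We have $\alpha>\min\mu$. Otherwise $(\mu-\min\mu)|f|^2=0$ for a non-zero continuous function $f$, which contradicts \cond6. Choose $\beta\in(\min\mu,\alpha)$, and an $M$-dimensional space of smooth functions with compact support in the non-empty open set $\{x\in(0,1)\,;\ \mu(x)<\beta\}$. The min-max principle, applied with this space, gives a constant $C_M$ such that
$$
\la_{M,V+c\mu}\le C_M+\beta c\qquad\text{for all }c>0.
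$$
On the other hand, every unit vector $f\in E$ satisfies
$$
\lag A_{V+c\mu}f,f\rag\ge\la_{1,V}+\alpha c\qquad\text{for all }c>0.
$$
For large $c$, the right-hand side exceeds $\la_{M,V+c\mu}$. Then no unit vector of $E$ lies in the span of the first $M$ eigenfunctions of $A_{V+c\mu}$, that is, $D_M(c)\ne0$.
\end{proof}

\subsection{Proof of the Main Theorem}

We use a classical fact (see \cite[Chapter~2]{PT}), of which a short proof is given in Section~\ref{A:sq}.

\begin{lemma}\label{L:sq}
The functions $\varphi_k^2$, $k\in\N^*$, are linearly independent.
\end{lemma}

Let $\QQ_V$ be the set of $\mu\in H^4((0,1),\R)$ at which none of the following linear forms vanishes:
\begin{align*}
&\lag\mu,\varphi_k\varphi_m\rag, && k\ne m,\\
&\mu'(1)\varphi_n'(1)\pm\mu'(0)\varphi_n'(0), && n\in\N^*,\\
&\lag\mu,\varphi_k^2-\varphi_m^2-\varphi_p^2+\varphi_q^2\rag, && k\ne m,\ (k,m)\ne(p,q),\\
&\mu'(x), && x\in\mathbb Q\cap(0,1).
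\end{align*}
Here $\varphi_k=\varphi_{k,V}$ does not depend on $\mu$. These countably many forms are continuous on $H^4$, and none is identically zero. For the first two lines, this follows from $\varphi_k'(0)>0$, and for the last one it is obvious. By Lemma~\ref{L:sq}, a form of the third line could be zero only if $(k,q)=(m,p)$ or $(k,q)=(p,m)$, and both cases are excluded.

Hence $\QQ_V$ is the complement of a countable union of closed hyperplanes, and it is residual. Every $\mu\in\QQ_V$ satisfies \cond1, \cond2, \cond5 and \cond6, so Theorem~\ref{T:glob} applies. \hfill$\square$

\begin{remark}
Theorem~\ref{T:glob} covers the example $V=0$, $\mu(x)=x^2$ of \cite{D20}, with exact phases. Conditions \cond2 and \cond6 are clear, and
$$
\mu_{km}=\frac{(-1)^{k+m}\,8km}{\pi^2(k^2-m^2)^2}\quad(k\ne m),\qquad\mu_{kk}=\frac13-\frac1{2\pi^2k^2}.
$$
This gives \cond1. It also gives \cond5, because the equalities $k^2+q^2=m^2+p^2$ and $k^{-2}+q^{-2}=m^{-2}+p^{-2}$ force $\{k,q\}=\{m,p\}$.
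\end{remark}

\section{Appendix}

\subsection{Proof of Lemma~\ref{L:exp}}\label{A:exp}

By (S1), there is $\gamma>0$ such that $|\la_k-\la_m|\ge\gamma|k-m|(k+m)$ and $1+|\la_k+\la_m|\ge\gamma km$ for all $k,m$. This implies \eqref{HS}. For a finitely supported sequence $a$, expanding the square gives
$$
\Big\|\sum_ka_ke^{-i\la_kt}\Big\|_{L^2(0,T)}^2\le T\|a\|_{\ell^2}^2+\sum_{k\ne m}\frac{2|a_k||a_m|}{|\la_k-\la_m|}\le(T+C)\|a\|_{\ell^2}^2,
$$
by the Cauchy--Schwarz inequality and \eqref{HS}. The first inequality in \eqref{bessel} follows by density, and the second by duality. \hfill$\square$

\subsection{Proof of Lemma~\ref{L:sq}}\label{A:sq}

From $\varphi_k''=(V-\la_k)\varphi_k$, we find that $w:=\varphi_k^2\in H^3$ solves the well-known equation
$$
w'''-4Vw'-2V'w=-4\la_kw'.
$$
Since $w(0)=0$, the function $\varphi_k^2$ is an eigenvector, with eigenvalue $-4\la_k$, of the linear map
$$
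w\mapsto\int_0^x\big(w'''-4Vw'-2V'w\big)(s)\dd s.
$$
Eigenvectors with distinct eigenvalues are linearly independent. \hfill$\square$

\section*{Conclusion and open problems}

The theorem of Morancey and Nersesyan follows from the linear test along trajectories with constant control, provided the constant may depend on the state. The argument takes place entirely in $H^3_{(0)}$, the space which they identify as optimal, and the exceptional dipole moments lie in an explicit countable union of hyperplanes.

The proof gives no estimate of the control time. The stabilization of the spaces $X_T$, the recurrence of the free flow and the connectedness argument are all qualitative. We also do not know whether, for every $V$, the conclusion holds for an open dense set of dipole moments.

\end{document}
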